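\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Open Problem}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\w}{{\mathbf w}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\nb}{\bar n}
\newcommand{\lb}{{\mathtt b}}
\newcommand{\lc}{{\mathtt c}}
\newcommand{\ld}{{\mathtt d}}
\newcommand{\pp}{\mathord{+}}
\newcommand{\mm}{\mathord{-}}

\title{Words with given critical exponent and least factor complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda=1.75487\cdots$ be the real zero of $x^3-2x^2+x-1$, and let $\mu=2+\frac1{\lambda^2-1}=2.48087\cdots$. Confirming a conjecture of Shallit and Shur, Currie showed by computer that words with factor complexity $p(n)=2n+1$ have critical exponent at least $\mu$. We show that over any finite alphabet the condition $\liminf p(n)/n\le 4-\lambda=2.24512\cdots$ is enough, even for the asymptotic critical exponent, and that the constant $4-\lambda$ is optimal. More generally, for every $e\ge2$ we find the infimum of $\liminf p(n)/n$ over the words with critical exponent at most $e$. The proofs use no computer.
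\end{abstract}

\section{Introduction}

An infinite word with few factors must contain high powers. (The terms used here are defined in the next section.) Shallit and Shur \cite{shallit} began a systematic study of this phenomenon, guided by two dual questions:
\begin{quote}
Given a bound on the factor complexity, how small can the critical exponent be? Given a bound on the critical exponent, how small can the factor complexity be?
\end{quote}

The first question has been answered for several classes of words. For Sturmian words, which have complexity $n+1$, the answer is $2+\varphi$, where $\varphi$ is the golden ratio \cite{carpi,vandeth}. For Rote words, which have complexity $2n$, it is $5/2$ \cite{shallit,ollinger}, and Currie and Rampersad \cite{rampersad} describe the Rote words attaining this value. The answer for episturmian words is due to Dvo\v{r}\'akov\'a and Pelantov\'a \cite{dvorakova}.

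Let $\lambda$ and $\mu$ be as in the abstract. Shallit and Shur found a word $\G$ with complexity $2n+1$ and critical exponent $\mu$, and conjectured the following, which Currie proved.

\begin{theorem}\cite{currie}\label{old}
A word with factor complexity $2n+1$ has critical exponent at least $\mu$.
\end{theorem}

Currie's proof is a computer-generated case analysis of the short factors of a ternary word. It shows that a word with complexity $2n+1$ and no powers of exponent $5/2$ or more contains a morphic image of the language of $\G$ or of its reverse. Since it starts from short factors, it does not apply to words with complexity $2n+c$ in general, or to words in which only the long factors have small exponent.

In the present paper we allow any finite alphabet, we may ignore short factors, and we replace the hypothesis $p(n)=2n+1$ by $\liminf p(n)/n\le4-\lambda$. No larger constant will do. This is one case of a general result, which answers the second question above, as measured by $\liminf p(n)/n$, for every exponent $e\ge2$. Exponents below $2$ are left open.

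We work with a single Rauzy graph, parse the word into three blocks, and then desubstitute. A short system of linear inequalities shows that there is no choice in the desubstitution. Following the evolution of Rauzy graphs is a standard technique \cite{arnoux,rote,leroy}; Bugeaud, Kaneko and Kim \cite{bugeaud} recently used it to compare complexity with irrationality exponents. The two elementary morphisms which appear are, up to renaming letters, those of Cassaigne, Labb\'e and Leroy \cite{cassaigne}. The idea of trapping a word in a forced sequence of desubstitutions is that of Currie's morphism lemma \cite{currie}; see also \cite{rampersad}. The new ingredients are the inequalities, and a construction which shows that they are sharp.

\section{Word preliminaries}

Alphabets are finite, and $\Sigma_k=\{0,1,\ldots,k-1\}$. Infinite words are written in bold-face, and are right-infinite unless we say otherwise. As in \cite{currie}, a morphism on $\Sigma_3$ is recorded as $h=[h(0),h(1),h(2)]$. Let
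$$\gamma=[01,2,02],\qquad \gamma_1=[0,2,01],\qquad \gamma_2=[2,1,01].$$
Then $\gamma=\gamma_1\circ\gamma_2$, and $\G$ is the fixed point $\gamma^\omega(0)$. The morphism $\gamma$ is primitive, with Perron eigenvalue $\lambda$.

The \emph{factor complexity} $p(n)$ of $\w$ is the number of its factors of length $n$. The \emph{slope} of $\w$ is
$$\sigma(\w)=\liminf_{n\to\infty}\frac{p(n)}n.$$
A word of length $\ell$ with period $k$ is an $\ell/k$ \emph{power}. The \emph{critical exponent} $E(\w)$ is the supremum of the $r$ such that some factor of $\w$ is an $r$ power. The \emph{asymptotic critical exponent} $E^*(\w)$ is the limit, as $N\to\infty$, of the same supremum taken over factors of length at least $N$. Thus $E^*(\w)\le E(\w)$.

A \emph{repetition} with \emph{length} $m$ and \emph{shift} $k\ge1$ is a pair of occurrences of one word of length $m$, at positions differing by $k$. It amounts to a factor of length $m+k$ with period $k$. For $\alpha>1$ and $K\ge0$, call $\w$ \emph{$(\alpha,K)$-sparse} if all of its repetitions satisfy
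$$m\le\alpha k+K.$$
If $E(\w)\le1+\alpha$ then $\w$ is $(\alpha,0)$-sparse. If $E^*(\w)<1+\alpha$ then $\w$ is $(\alpha,K)$-sparse for some $K$. A sparse word is not eventually periodic.

We always write $\beta=1/\alpha$, and we put
$$g=g(\alpha)=4\beta-\beta^2,\qquad f=f(\alpha)=2\beta+\frac{\beta}{1-\beta}.$$
Both are continuous and strictly decreasing functions of $\alpha>1$, and $f(2)=2$. Since $(3-\beta)(1-\beta)=3-g$, we have
\begin{equation}\label{fg}
2\le g<3\quad\text{and}\quad g\le\beta+\frac\beta{1-\beta}\le f\qquad\text{when }1<\alpha\le1+\frac{\sqrt2}2.
\end{equation}
The relation $\lambda^3=2\lambda^2-\lambda+1$ gives $\lambda^5=5\lambda^2-\lambda+3=(\lambda^2+1)^2$. For $\alpha=\mu-1$ we have $\beta=1-\lambda^{-2}$, so that
\begin{equation}\label{4-lambda}
g(\mu-1)=4-(2-\beta)^2=4-(1+\lambda^{-2})^2=4-\lambda.
\end{equation}

We use three known examples.
\begin{itemize}
\item The Fibonacci word has $p(n)=n+1$ and critical exponent $2+\varphi$ \cite{mignosi}.
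\item The word $\G$ has $p(n)=2n+1$ and critical exponent $\mu$ \cite{shallit}.
\item The Thue--Morse word ${\mathbf t}$ has critical exponent $2$, and $p(n+1)=3n$ for $n=2,4,8,\ldots$ (see \cite{allouche,shallit}).
\end{itemize}

\section{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
Let $\w$ be an infinite word over any finite alphabet.
\begin{enumerate}
\item If $p(n+1)\le(4-\lambda)n$ for even one $n\ge1$, then $E(\w)\ge\mu$.
\item If $\sigma(\w)\le4-\lambda$, then $E^*(\w)\ge\mu$.
\end{enumerate}
On the other hand, for every $\kappa>4-\lambda$ there is a ternary word with slope less than $\kappa$ and critical exponent less than $\mu$.
\end{theorem}

\begin{remark}
The word $\G$ shows that $\mu$ cannot be increased. Since $13(4-\lambda)>29$, the single inequality $p(14)\le29$ already gives the conclusion of Theorem~\ref{old}.
\end{remark}

The main theorem is part of a more general statement. For real $e\ge2$ define
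$$S(e)=\begin{cases}
\dfrac{4e-5}{(e-1)^2},&2\le e<\mu;\\[2ex]
2,&\mu\le e\le3;\\[1ex]
\dfrac2{e-1}+\dfrac1{e-2},&3<e<2+\varphi;\\[2ex]
1,&e\ge2+\varphi.
\end{cases}$$
Thus $S(e)=g(e-1)$ on the first interval, and $S(e)=f(e-1)$ on the third.

\begin{theorem}[Trade-off Theorem]\label{tradeoff}
Let $e\ge2$, and let $\w$ be an infinite word over any finite alphabet.
\begin{enumerate}
\item If $E(\w)\le e$, then $p(n+1)\ge S(e)n$ for all $n$.
\item If $E^*(\w)\le e$, then $\sigma(\w)\ge S(e)$.
\end{enumerate}
For every $\epsilon>0$ there is a word over $\Sigma_3$ with critical exponent at most $e$ and slope less than $S(e)+\epsilon$.
\end{theorem}

The lower bound for $e<\mu$ comes from a structure theorem.

\begin{theorem}[Structure Theorem]\label{structure}
Let $1<\alpha\le1+\sqrt2/2$. Suppose that $\w$ is $(\alpha,K)$-sparse, and that $p(n+1)<g(\alpha)(n-K)$ for some $n$. Then $\alpha\ge\mu-1$. Further, there is a non-erasing morphism $h$ such that for each $k\ge0$, a suffix of $\w$ has the form $h(\gamma^k(\uu_k))$ with $\uu_k\in\Sigma_3^\omega$. In particular, $h(v)$ is a factor of $\w$ for every factor $v$ of $\G$.
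\end{theorem}

\begin{remark}
For a suitable $\alpha$ and $K$, the hypotheses hold whenever $\sigma(\w)\le2$ and $E^*(\w)<2+\sqrt2/2=2.707\cdots$. The structure theorem of \cite{currie} requires complexity exactly $2n+1$ and exponents below $5/2$. Under those stronger hypotheses it also gives an explicit list of morphisms.
\end{remark}

The remaining bounds come from two lemmas.

\begin{lemma}\label{small}
Let $1<\alpha<\varphi^2$. If $\w$ is $(\alpha,K)$-sparse, then $p(n+1)\ge\min\{2,f(\alpha)\}(n-K)$ for all $n$.
\end{lemma}

\begin{lemma}\label{examples}
Let $\alpha$ be rational. Suppose that either
\begin{enumerate}
\item[(i)] $1<\alpha\le3/2$ and $\kappa=g(\alpha)$, or
\item[(ii)] $2<\alpha<\varphi^2$ and $\kappa=f(\alpha)$.
\end{enumerate}
For every $\alpha'>\alpha$ there is a ternary word with critical exponent at most $1+\alpha'$ and slope at most $\kappa$.
\end{lemma}

\begin{proof}[Proof of the trade-off theorem]
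Suppose that $E^*(\w)\le e$. For each $\alpha>e-1$ the word $\w$ is $(\alpha,K)$-sparse for some $K$, and we may take $K=0$ if $E(\w)\le e$. If $e<\mu$, choose $\alpha<\mu-1$; the structure theorem then gives $p(n+1)\ge g(\alpha)(n-K)$ for all $n$. If $\mu\le e<2+\varphi$, choose $\alpha<\varphi^2$ and apply Lemma~\ref{small}. In both cases, letting $\alpha$ decrease to $e-1$ gives statements 1 and 2. If $e\ge2+\varphi$, they hold because a word which is not eventually periodic has $p(n)\ge n+1$.

For the last statement, use ${\mathbf t}$ if $e=2$, use $\G$ if $\mu\le e\le3$, and use the Fibonacci word if $e\ge2+\varphi$. For the other values of $e$, apply Lemma~\ref{examples} with $\alpha'=e-1$ and $\alpha$ slightly smaller.
\end{proof}

\begin{proof}[Proof of the main theorem]
By (\ref{4-lambda}), we have $S(e)>4-\lambda$ for $2\le e<\mu$, and $S(e)\to4-\lambda$ as $e$ increases to $\mu$. All three statements now follow from the trade-off theorem.
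\end{proof}

\section{Sparse words and their frames}

From here to the end of Section~\ref{proofs}, the word $\w$ is $(\alpha,K)$-sparse. We write $\nb=n-K$ and $\bar m=m-K$. Thus a repetition of length $m$ has shift at least $\beta\bar m$. The lemmas of this section are proved in Section~\ref{proofs}.

\begin{lemma}[Overlap Lemma]
Let $v$ and $v'$ be distinct factors of $\w$, with $|v|\le|v'|$. If they have a common prefix of length $P$ and a common suffix of length $Q$, then
$$|v'|-|v|\ge\beta(P+Q-|v|-K).$$
\end{lemma}

Suppose that a suffix of $\w$ has the form $h(\uu)$, where $h$ is non-erasing. Call the words $h(i)$ \emph{blocks}, and put $\ell_i=|h(i)|$. We say that $\uu$ \emph{uses} a word if that word occurs infinitely often in $\uu$, and \emph{omits} it otherwise. We freely replace $\uu$ by a suffix.

A pair of words $(x,y)$ is a \emph{context} for $h$ if, for every letter $i$, the word $x$ is a suffix of $xh(i)$ and $y$ is a prefix of $h(i)y$. Its \emph{order} is $n=|x|+|y|$. From some point on, every boundary between blocks of $h(\uu)$ is preceded by $x$ and followed by $y$. If $\uu$ uses $i$, then $xh(i)y$ is a factor of $\w$ which begins and ends with $xy$. If $\uu$ uses $ii$, then $xh(i)y$ is itself repeated with shift $\ell_i$. Hence
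\begin{align}
\ell_i&\ge\beta\nb&&\text{if $\uu$ uses $i$,}\label{one}\\
\ell_i&\ge\frac{\beta}{1-\beta}\,\nb&&\text{if $\uu$ uses $ii$.}\label{two}
\end{align}

We need two kinds of parsing.
\begin{itemize}
\item A \emph{$2$-frame} consists of such a suffix $h(\uu)$, with $\uu\in\Sigma_2^\omega$, and a context $(x,y)$. Its \emph{weight} is $T=\ell_0+\ell_1$.
\item A \emph{$3$-frame} consists of such a suffix $h(\uu)$, with $\uu\in\Sigma_3^\omega$, a context $(x,y)$, and integers $a,b\ge0$ such that
\begin{enumerate}
\item the words $xh(1)$ and $xh(2)$ have a common suffix $x'$ of length $|x|+a$;
\item the words $h(0)y$ and $h(2)y$ have a common prefix $y'$ of length $|y|+b$;
\item we have $a+b\le\ell_2$.
\end{enumerate}
Note that $a\le\ell_1$ and $b\le\ell_0$. The \emph{weight} is $T=\ell_0+\ell_1+\ell_2-a-b$.
\end{itemize}
The \emph{order} of a frame is the order of its context. A frame of order $n$ and weight $T$ is \emph{tight} if $T<g\nb$. The definition of a $3$-frame has a \emph{mirror symmetry}, which exchanges left with right, $0$ with $1$, and $a$ with $b$. It also exchanges the factors $21$ and $02$, and the morphisms $\gamma_1$ and $\gamma_2$.

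\begin{lemma}[Two-Block Lemma]
If $\alpha<\varphi^2$, then every $2$-frame of order $n$ has weight at least $f\nb$.
\end{lemma}

In the next three lemmas we assume that $\alpha\le1+\sqrt2/2$, so that (\ref{fg}) holds.

\begin{lemma}[Parsing Lemma]
If $p(n+1)<g\nb$ for some $n$, then $\w$ has a tight $3$-frame.
\end{lemma}

\begin{lemma}[Exclusion Lemma]
In a tight $3$-frame, the word $\uu$ uses all three letters, omits $00$ and $11$, and omits at least one of $21$ and $02$.
\end{lemma}

\begin{lemma}[Morphism Lemma]
Consider a tight $3$-frame with morphism $h$, order $n$ and weight $T$.
\begin{enumerate}
\item If $\uu$ omits $21$, then there is a tight $3$-frame with morphism $h\circ\gamma_1$, order $n+b$, weight $T+2b$, and the same value of $a$. Its word $\uu'$ omits $02$.
\item If $\uu$ omits $02$, then there is a tight $3$-frame with morphism $h\circ\gamma_2$, order $n+a$, weight $T+2a$, and the same value of $b$. Its word $\uu'$ omits $21$.
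\end{enumerate}
\end{lemma}

\section{Proof of the structure theorem}

By the parsing lemma there is a tight $3$-frame. By the exclusion lemma, one of the two parts of the morphism lemma applies to it. Applying part 2 once if necessary, we may assume that $\uu$ omits $21$. Let $h$ be the morphism of this frame.

We can now apply parts 1 and 2 alternately, forever. After $k$ rounds we have a tight $3$-frame with morphism $h\circ\gamma^k$, so that a suffix of $\w$ has the form $h(\gamma^k(\uu_k))$. Since $\uu_k$ uses $0$, the word $h(\gamma^k(0))$ is a factor of $\w$. Every factor of $\G$ occurs in some $\gamma^k(0)$.

It remains to bound $\alpha$. Let $n_k$, $T_k$, $a_k$, $b_k$ and $\ell_{i,k}=|h(\gamma^k(i))|$ be the parameters after $k$ rounds. By the morphism lemma, $n_{k+1}=n_k+a_k+b_k$, and $\Delta=T_k-2n_k$ is independent of $k$. Therefore
$$n_k+n_{k+1}=2n_k+a_k+b_k=\ell_{0,k}+\ell_{1,k}+\ell_{2,k}-\Delta.$$
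By (\ref{one}), we have $n_k\le\alpha\ell_{1,k}+K$ and $n_{k+1}\le\alpha\ell_{1,k+1}+K=\alpha\ell_{2,k}+K$. Thus
$$\alpha\ge1+\frac{\ell_{0,k}-\Delta-2K}{\ell_{1,k}+\ell_{2,k}}.$$
By the Perron--Frobenius theorem, $\lambda^{-k}(\ell_{0,k},\ell_{1,k},\ell_{2,k})$ converges to a positive vector $(l_0,l_1,l_2)$. It satisfies $\lambda l_0=l_0+l_1$ and $\lambda l_1=l_2$, so that $l_1+l_2=(\lambda^2-1)l_0$. Letting $k\to\infty$ gives $\alpha\ge1+1/(\lambda^2-1)=\mu-1$.\qed

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of the overlap lemma]
Let $m=P+Q-|v|$. We may assume that $m>0$, so that the common prefix and common suffix overlap in $v$ in a word of length $m$. If $|v'|=|v|$, then $v'=v$, which is excluded. Otherwise this word occurs twice in $v'$, with shift $|v'|-|v|$.
\end{proof}

\begin{proof}[Proof of the two-block lemma]
Consider a $2$-frame, with $\ell_0\le\ell_1$ say. Since $\w$ is not eventually periodic, the blocks are distinct and $\uu$ uses both letters. The overlap lemma, applied to $xh(0)y$ and $xh(1)y$, gives $\ell_1-\ell_0\ge\beta(\nb-\ell_0)$. With (\ref{one}), we get
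\begin{equation}\label{weak}
T\ge\beta\nb+(2-\beta)\ell_0\ge(3\beta-\beta^2)\nb.
\end{equation}
Since $\alpha<\varphi^2$, we have $f\ge3\beta-\beta^2>1$.

Suppose that $T<f\nb$. If $\uu$ uses $00$, then (\ref{two}) and the first inequality of (\ref{weak}) give $T\ge f\nb$. Thus $\uu$ omits $00$, and a suffix of $\w$ is concatenated from $h(1)$ and $h(1)h(0)$. These blocks have the context $(x,h(1)y)$. We obtain a $2$-frame whose order and weight have both increased by $\ell_1$. It again satisfies $T<f\nb$, so the step can be repeated indefinitely. Then $n$ tends to infinity while $T-n$ stays constant, contradicting (\ref{weak}).
\end{proof}

\begin{proof}[Proof of the exclusion lemma]
We have $T<g\nb$, and in particular $\nb>0$.

If $\uu$ omits $2$, we get a $2$-frame of order $n$ and weight $\ell_0+\ell_1\le T$. If $\uu$ omits $1$, then $h(0)$ and $h(2)$, with the context $(x,y')$, give a $2$-frame of order $n+b$ and weight $\ell_0+\ell_2\le T+b$. The case where $\uu$ omits $0$ is the mirror image of this. Since $f\ge g>1$, each case contradicts the two-block lemma. Thus $\uu$ uses all three letters. It follows that the blocks are distinct, since otherwise we could rewrite $\uu$ so as to omit a letter.

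If $\uu$ uses $00$ or $11$, then (\ref{one}), (\ref{two}) and (\ref{fg}) give
$$T\ge\ell_0+\ell_1\ge\left(\beta+\frac\beta{1-\beta}\right)\nb\ge g\nb,$$
a contradiction.

Finally, suppose that $\uu$ uses both $21$ and $02$. Then $x'y$ is repeated with shift $\ell_1$, and $xy'$ is repeated with shift $\ell_0$. Also, the overlap lemma applies to the pair $xh(1)y$, $xh(2)y$, and to the pair $xh(0)y$, $xh(2)y$. Divide all lengths by $\nb$. These four facts, together with (\ref{one}), become
\begin{align*}
\ell_1&\ge\beta(1+a),&\max\{\ell_1,\ell_2\}&\ge\beta(1+a)+(1-\beta)\min\{\ell_1,\ell_2\},\\
\ell_0&\ge\beta(1+b),&\max\{\ell_0,\ell_2\}&\ge\beta(1+b)+(1-\beta)\min\{\ell_0,\ell_2\},\\
\ell_2&\ge\beta.
\end{align*}
Recall that $a+b\le\ell_2$, and note that $g=2\beta+\beta(2-\beta)$. We show that $T\ge g$, which is the desired contradiction. By symmetry there are three cases.

\medskip\noindent Case 1: $\ell_2\le\ell_0$ and $\ell_2\le\ell_1$. Here
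$$T\ge2\beta-(1-\beta)(a+b)+(3-2\beta)\ell_2\ge2\beta+(2-\beta)\ell_2\ge g.$$

\noindent Case 2: $\ell_1\le\ell_2\le\ell_0$. Here $\ell_2\ge\beta+(1-\beta)\beta=\beta(2-\beta)$, and
$$T\ge2\beta-(1-\beta)(a+b)+(2-\beta)\ell_2\ge2\beta+\ell_2\ge g.$$

\noindent Case 3: $\ell_2\ge\ell_0$ and $\ell_2\ge\ell_1$. Here $\ell_2$ is at least $\beta(2-\beta)(1+a)$ and at least $\beta(2-\beta)(1+b)$. Averaging these bounds,
\[
T\ge2\beta-(1-\beta)(a+b)+\beta(2-\beta)\left(1+\frac{a+b}2\right)=g+\frac{(g-2)(a+b)}2\ge g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the morphism lemma]
Part 2 is the mirror image of part 1, so suppose that $\uu$ omits $21$. It also omits $11$, so eventually every $1$ is preceded by $0$. Thus a suffix of $\uu$ has the form $\gamma_1(\uu')$. Since $\uu$ omits $00$ and $\gamma_1(02)=001$, the word $\uu'$ omits $02$.

Let $h'=h\circ\gamma_1=[h(0),h(2),h(0)h(1)]$. Each word $h'(i)y'$ begins with $h(0)y$ or $h(2)y$, and hence with $y'$. Thus $(x,y')$ is a context for $h'$, of order $n+b$. The words $xh'(1)$ and $xh'(2)$ both end with $x'$. The words $h'(0)y'$ and $h'(2)y'$ both begin with $h(0)y$, which has length $|y'|+\ell_0-b$. We therefore take $a'=a$ and $b'=\ell_0-b$; note that $a'+b'\le\ell_1+\ell_0=|h'(2)|$. The new weight is
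$$\ell_0+\ell_2+(\ell_0+\ell_1)-a-(\ell_0-b)=T+2b.$$
Since $g\ge2$, the new frame is tight.
\end{proof}

The proofs of Lemma~\ref{small} and of the parsing lemma start from the same graph. Let $1\le\kappa\le3$, and suppose that $p(n+1)<\kappa\nb$ for some $n$. Let $q(n)\le p(n)$ be the number of words of length $n$ occurring infinitely often in $\w$. Choose the least $n$ with $q(n+1)<\kappa\nb$. Then $n\ge1$ and $q(n)\ge\kappa(\nb-1)$, so that
$$r=q(n+1)-q(n)<\kappa.$$

Form the \emph{Rauzy graph} whose vertices and edges are the words counted by $q(n)$ and $q(n+1)$. Each edge leads from its prefix to its suffix, and is labelled by its first letter. A suffix of $\w$ is the label of an infinite walk which uses every edge infinitely often. Hence the graph is strongly connected. It is not a cycle, so $r\ge1$. A walk of length $k$ \emph{spells} a word of length $n+k$, namely its label followed by its last vertex.

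Call a vertex \emph{merging} if it has in-degree $2$ and out-degree $1$, and \emph{branching} if it has in-degree $1$ and out-degree $2$. Replace each vertex with in-degree $i$ and out-degree $o$ by a chain of $i-1$ merging vertices followed by $o-1$ branching vertices, joined by edges of length $0$. If $i=o=1$, this means that we join the two incident edges, adding their lengths. The resulting graph $\Gamma$ has merging vertices $M_1,\ldots,M_r$ and branching vertices $B_1,\ldots,B_r$. Its cycles have positive length, and its total length is
$$T=q(n+1)<\kappa\nb.$$

If $r=1$, then $\Gamma$ has one edge $M_1B_1$, of length $t$ say, and two edges $B_1M_1$. Take as blocks the labels of the two cycles starting at $M_1$. Let $x$ be empty, and let $y$ be spelled by $M_1B_1$. This is a $2$-frame of order $n+t$ and weight $T+t<\kappa(\nb+t)$. By the two-block lemma,
\begin{equation}\label{r}
r\ge2\quad\text{if }\alpha<\varphi^2\text{ and }\kappa\le f.
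\end{equation}

\begin{proof}[Proof of Lemma~\ref{small}]
If the conclusion fails, form $\Gamma$ with $\kappa=\min\{2,f\}$. Then $r<2$, contradicting (\ref{r}).
\end{proof}

For the parsing lemma we need an auxiliary kind of frame. A \emph{$4$-frame} consists of words $X$, $Y$, $C_1$, $C_2$, $D_1$, $D_2$ such that
\begin{itemize}
\item each $C_i$ begins with $Y$ and ends with $X$, and each $D_j$ begins with $X$ and ends with $Y$;
\item we have $|C_i|+|D_j|>|X|+|Y|$ for all $i$ and $j$;
\item a suffix of $\w$ has the form $C_{i_1}*D_{j_1}*C_{i_2}*D_{j_2}*\cdots$, where $*$ denotes concatenation with the shared $X$ or $Y$ written only once.
\end{itemize}
Its \emph{order} is $m=\min\{|X|,|Y|\}$, and its \emph{weight} is
$$T=2m+|C_1|+|C_2|+|D_1|+|D_2|-3|X|-3|Y|.$$
It is \emph{tight} if $T<g\bar m$.

\begin{lemma}\label{four}
Let $\alpha\le1+\sqrt2/2$. If $\w$ has a tight $4$-frame, then it has a tight $3$-frame.
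\end{lemma}

\begin{proof}
By symmetry assume that $m=|X|\le|Y|$. Put $t=|Y|-m$, $c_i=|C_i|-|Y|$ and $d_j=|D_j|-|Y|$. These numbers are non-negative, and
$$T=c_1+c_2+d_1+d_2+t,\qquad|C_i*D_j|=|Y|+c_i+d_j+t.$$

Suppose first that $C_1\ne C_2$, that $D_1\ne D_2$, and that all four products $C_i*D_j$ are used infinitely often. Number the words so that $c_2\le c_1$ and $d_2\le d_1$. The overlap lemma gives $c_1-c_2\ge\beta(\bar m-c_2)$ and $d_1-d_2\ge\beta(\bar m-d_2)$. The two occurrences of $Y$ at the ends of $C_2*D_2$ give $c_2+d_2+t\ge\beta(\bar m+t)$. Therefore
$$T\ge2\beta\bar m+(2-\beta)(c_2+d_2)+t\ge g\bar m+\bigl(1-(2-\beta)(1-\beta)\bigr)t\ge g\bar m,$$
because $\beta>1/2$. This contradicts tightness.

We may thus assume, after renumbering, that a suffix of $\w$ is built without the product $C_2*D_2$. Define $h$ by
$$h(0)Y=C_1*D_2,\qquad h(1)Y=C_2*D_1,\qquad h(2)Y=C_1*D_1.$$
Let $x$ be empty, $y=Y$, $a=d_1$ and $b=c_1$. This is a $3$-frame of order $m+t$ and weight $T+2t$. It is tight since $g\ge2$.
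\end{proof}

\begin{proof}[Proof of the parsing lemma]
Form $\Gamma$ with $\kappa=g$. By (\ref{fg}) and (\ref{r}), we have $r=2$. The edge leaving a merging vertex leads to a branching vertex or to the other merging vertex. By strong connectivity, $\Gamma$ has one of the following four shapes, up to renumbering.
$$\begin{array}{|c|l|l|}\hline
\text{Shape}&\text{Edges leaving }M_1,M_2&\text{Edges leaving }B_1,B_2\\\hline
1&M_1M_2,\ M_2B_1&B_1B_2,\ B_1M_1,\ B_2M_1,\ B_2M_2\\
2&M_1M_2,\ M_2B_1&B_1B_2,\ B_1M_2,\ B_2M_1,\ B_2M_1\\
3&M_1B_1,\ M_2B_2&B_1M_1,\ B_1M_2,\ B_2M_1,\ B_2M_2\\
4&M_1B_1,\ M_2B_2&B_1M_2,\ B_1M_2,\ B_2M_1,\ B_2M_1\\\hline
\end{array}$$

In shape 1, let $a$, $t$ and $b$ be the lengths of $M_1M_2$, $M_2B_1$ and $B_1B_2$. Let $h(0)$, $h(1)$ and $h(2)$ be the labels of the cycles
$$M_2B_1B_2M_2,\qquad M_2B_1M_1M_2,\qquad M_2B_1B_2M_1M_2.$$
Let $x$ be empty, and let $y$ be spelled by $M_2B_1$. This is a $3$-frame of order $n+t$ and weight $T+2t$, so it is tight.

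In shape 2, the walk of $\w$ cannot go twice in succession around the cycle $M_2B_1M_2$. Indeed, suppose that it does, and let $t$ be the length of $M_2B_1$. As in (\ref{two}), this cycle has length at least $\beta(\nb+t)/(1-\beta)$. As in (\ref{one}), a cycle $M_2B_1B_2M_1M_2$ has length at least $\beta(\nb+t)$. The two cycles share only the edge $M_2B_1$, so (\ref{fg}) gives $T\ge g(\nb+t)-t\ge g\nb$, a contradiction.

In shape 3, the cycles $M_1B_1M_1$ and $M_2B_2M_2$ are disjoint, and both are traversed. If either were traversed twice in succession, we would get $T\ge\beta\nb/(1-\beta)+\beta\nb\ge g\nb$ in the same way.

It follows that in shapes 2, 3 and 4 the words spelled by the following walks form a $4$-frame. An entry marked $\dagger$ stands for two walks, which differ in the choice of a parallel edge.
$$\begin{array}{|c|l|l|l|l|}\hline
\text{Shape}&X&Y&C_1,\ C_2&D_1,\ D_2\\\hline
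2&M_1M_2B_1&M_2B_1B_2&M_2B_1B_2M_1M_2B_1\ \dagger&M_1M_2B_1B_2\\
&&&&M_1M_2B_1M_2B_1B_2\\\hline
3&M_1B_1M_2B_2&M_2B_2M_1B_1&M_2B_2M_1B_1M_2B_2&M_1B_1M_2B_2M_1B_1\\
&&&M_2B_2M_1B_1M_1B_1M_2B_2&M_1B_1M_2B_2M_2B_2M_1B_1\\\hline
4&M_1B_1&M_2B_2&M_2B_2M_1B_1\ \dagger&M_1B_1M_2B_2\ \dagger\\\hline
\end{array}$$
In each shape, the four walks $C_i$, $D_j$ together use every edge exactly one more time than three copies of $X$ and three copies of $Y$ do. Hence, if the order is $m\ge n$, the weight is $2m+T+4n-6n=T+2(m-n)$. The $4$-frame is therefore tight, and Lemma~\ref{four} applies.
\end{proof}

\section{Sharpness of the bounds}

We now prove Lemma~\ref{examples}. In this section infinite words are two-sided, apart from ${\mathbf t}$ and its difference sequence ${\mathbf t}'$. Call a word \emph{reduced} if no two adjacent letters are equal.

We first need a way to encode an arbitrary alphabet by ternary words which avoid one palindrome of length $3$ and have no short squares. Ochem \cite{ochem} has shown that there are exponentially many $(7/4)^+$-power-free ternary words avoiding such a palindrome. The version we need has a short direct proof.

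\begin{lemma}[Coding Lemma]
For each alphabet $\Sigma$ there is a morphism $\chi:\Sigma^*\to\{\mm,0,\pp\}^*$ with the following properties.
\begin{enumerate}
\item The images of the letters are distinct, begin with $0$, end with $\mm$, and have the same Parikh vector. Let $L$ be their length.
\item If $\uu$ is reduced, then $\chi(\uu)$ has no factor $\pp0\pp$, and every square in $\chi(\uu)$ has period $jL$ for some $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let ${\mathbf t}'=\pp0\mm\pp\mm0\cdots$ be the sequence of first differences of ${\mathbf t}$. This is Thue's ternary square-free word (see \cite{allouche}). It is a fixed point of the primitive morphism $\pp\mapsto\pp0\mm$, $0\mapsto\pp\mm$, $\mm\mapsto0$, so it is uniformly recurrent and has uniform letter frequencies. Its non-zero letters alternate, and $11011$ and $00100$ are not factors of ${\mathbf t}$. Hence ${\mathbf t}'$ contains neither $\pp0\pp$ nor any of the three \emph{markers}
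$$\mm0\mm,\qquad0\mm\pp0,\qquad0\pp\mm0.$$
It does contain $\mm\pp0\mm0$ and $0\mm0\pp\mm$, since ${\mathbf t}$ contains $101100$ and $110010$.

Consider the occurrences of factors of ${\mathbf t}'$ which begin with $\mm\pp0\mm0$, end with $0\mm0\pp\mm$, start at a position in $[0,N)$, and finish at a position in $[4N,5N)$. By uniform recurrence, their number is at least a positive constant times $N^2$ for large $N$. The Parikh vector of such a factor is determined by its length and its number of $0$'s, so only $o(N^2)$ Parikh vectors arise. For large $N$ we can therefore choose occurrences $y_i$, $i\in\Sigma$, with the same Parikh vector and different starting positions. Put $\chi(i)=0y_i$, so that $L>3N$. Two of the $y_i$ are shifted by less than $N$, and ${\mathbf t}'$ is square-free. Hence a common prefix or suffix of the images of two different letters has length at most $N$. Property 1 follows.

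Call the first letter of each block of $\chi(\uu)$ \emph{special}. A special letter lies at the centre of the square-free word
$$0\mm0\pp\mm\,\underline0\,\mm\pp0\mm0.$$
Thus $\pp0\pp$ does not occur in $\chi(\uu)$. Moreover, every occurrence of a marker contains a special letter, at a place determined by the marker.

A square in $\chi(\uu)$ must contain a special letter, so by the display its period is at least $4$. The half of the square containing this letter then contains a marker: $0\mm\pp0$ if the special letter is first, $0\pp\mm0$ if it is last, and $\mm0\mm$ otherwise. The other half contains the same marker at the same place, so the period is a multiple of $L$. If the period were $L$, then a common suffix of two adjacent blocks and a common prefix of two adjacent blocks would have total length $L>2N$. This is impossible when $\uu$ is reduced.
\end{proof}

The next lemma produces low complexity at one length.

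\begin{lemma}[Bottleneck Lemma]
Let $\alpha$ and $\kappa$ be as in Lemma~\ref{examples}, and let $R\ge2$ be an integer. There are an alphabet $\Sigma$, an integer $n\ge1$, and a morphism $\Phi:\Sigma^*\to\Sigma^*$ as follows. The images of the letters are distinct, and have the same first letter, the same last letter, and the same length $L'\ge3$. For every reduced word $\uu$,
\begin{enumerate}
\item the word $\Phi(\uu)$ has at most $\kappa n$ factors of length $n+1$;
\item the distance between equal letters of $\Phi(\uu)$ is a multiple of $R$;
\item a repetition in $\Phi(\uu)$ with length $m$ and shift $k$ has $m\le\alpha k$, unless $k=jL'$ for some $j\ge2$.
\end{enumerate}
\end{lemma}

In the proof, a \emph{cut} of a word is a place between two letters. Two distinct cuts of a word determine a pair $(\Pi,U)$. Here $U$ is the longest word, possibly empty or infinite, on which the word agrees with itself around the two cuts, extending both to the left and to the right. The word $\Pi$ lies between the cuts. When $U$ is finite, we slide both cuts to the left end of $U$, so that $U$ is a prefix of $\Pi\Pi\Pi\cdots$. In a word where letters of two types alternate, we only consider pairs of cuts followed by letters of the same type.

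\begin{proof}[Proof of the bottleneck lemma in case (i)]
Put
$$\theta=1-\beta\le\frac13,\qquad c=\frac1{1+\theta},\qquad d=\beta-\theta c.$$
One checks that
\begin{equation}\label{cd}
c+\theta c=1,\qquad\theta c+d=\beta,\qquad\beta+\theta^2c=c,\qquad\theta<d<\beta.
\end{equation}
We use four auxiliary letters $\lc_1$, $\lc_2$, $\ld_1$, $\ld_2$, and words in which $\lc$'s and $\ld$'s alternate. Give these letters the following lengths, at three \emph{levels}.
$$\begin{array}{|c|cccc|}\hline
\text{Level}&\lc_1&\lc_2&\ld_1&\ld_2\\\hline
0&c&\theta c&d/\theta&(d/\theta-\beta)/\theta\\
1&c&\theta c&d/\theta&d\\
2&c&\theta c&\beta+\theta d&d\\\hline
\end{array}$$
At every level each $\ld_j$ has length at least $d$, and at level $0$ it has length greater than $1$. Write $|\cdot|_i$ for length at level $i$. Define a morphism $\rho$ by
$$\rho(\lc_1)=\lc_1\ld_1\lc_2,\qquad\rho(\lc_2)=\lc_1,\qquad\rho(\ld_1)=\ld_1\lc_1\ld_2,\qquad\rho(\ld_2)=\ld_1.$$
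From (\ref{cd}) we find that, for $i=0,1$ and every word $U$,
\begin{equation}\label{scale}
|U|_{i+1}=\theta|\rho(U)|_i,\qquad1+|\lc_1\ld_1|_i=1/\theta.
\end{equation}

\medskip\noindent\emph{The morphism.}
We measure words over $\Sigma$ in a unit of $n_0$ letters. Choose $n_0$ so that all the lengths in this paragraph correspond to multiples of $R$ letters. Take words $s$, $s'$, $v$, $t_1$, $t_2$ with
$$|s|=|s'|=\theta c,\qquad|v|=\beta c,\qquad|t_j|=|\ld_j|_0-1,$$
such that no letter occurs twice in $ss'vt_1t_2$. Let $\Sigma$ be the set of their letters. Let $z$ be the prefix of $vv$ of length $c=\alpha|v|$; it is also a prefix of $vz$. Define
$$\eta(\lc_1)=sv,\qquad\eta(\lc_2)=s,\qquad\eta(\ld_j)=zs't_j.$$
Then $|\eta(U)|=|U|_0$. For a word over $\{\mm,0,\pp\}$, let $\tau$ replace $\mm$, $\pp$, $0$ by $\lc_1$, $\ld_1$, $\ld_2$ respectively, and insert $\lc_2$ between any two adjacent $\ld$'s. With $\chi$ given by the coding lemma, put
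$$\V=\chi(\uu),\qquad\W_2=\tau(\V),\qquad\W_1=\rho(\W_2),\qquad\W_0=\rho(\W_1),\qquad\Phi(\uu)=\eta(\W_0).$$
No $\lc_2$ is inserted between blocks of $\chi$, so $\Phi$ is a morphism. The maps $\tau$, $\rho$ and $\eta$ are injective. The stated properties of the images of letters now follow from property 1 of $\chi$. Property 2 of $\Phi$ follows from the choice of $n_0$.

In each $\W_i$ the $\lc$'s and $\ld$'s alternate. Since $\V$ contains neither $00$ nor $\pp0\pp$, the word $\W_2$ does not contain $\lc_2\ld_2\lc_2$.

\medskip\noindent\emph{Complexity.}
The image under $\eta$ of a cut of $\W_0$ is followed by $sz$ or by $zs'$, according to its type. Both words have length $1$. The image under $\rho$ of a cut of $\W_1$ or $\W_2$ is followed by $\lc_1\ld_1$ or by $\ld_1\lc_1$, according to its type. By (\ref{scale}), the image in $\Phi(\uu)$ of a cut of $\W_2$ is therefore followed by one of two fixed words, according to its type, each having $n=n_0/\theta^2$ letters. A factor of $\Phi(\uu)$ with $n+1$ letters is thus determined by the letter of $\W_2$ in whose image it starts, and by its starting place in that image. The number of such factors is at most
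$$n\,|\lc_1\lc_2\ld_1\ld_2|_2=n\bigl(1+\beta+(1+\theta)d\bigr)=n(4\beta-\beta^2)=\kappa n.$$

\medskip\noindent\emph{Repetitions.}
Consider a repetition of $\Phi(\uu)$, extended as far as possible in both directions. Suppose first that the repeated word involves only letters of $v$. The maximal runs of such letters are $z$ and $vz$. If the two occurrences lie in different runs, then $m\le k$. If they lie in the same run, the shift is at least $|v|$ and the length is at most $|z|=\alpha|v|$. Either way $m\le\alpha k$.

Otherwise the repeated word contains a letter of $s$, $s'$, $t_1$ or $t_2$. Each such letter fixes the position and type of a cut of $\W_0$, so the repetition comes from a pair $(\Pi,U)$ of $\W_0$. Images of distinct letters under $\eta$ end with distinct letters. To the right, two cuts of the same type followed by distinct letters have images agreeing on exactly $sz$ or $zs'$. Hence the repetition has length $1+|U|_0$ and shift $|\Pi|_0$.

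Call a pair $(\Pi,U)$ of $\W_i$ \emph{good} if $1+|U|_i\le\alpha|\Pi|_i$. If $\Pi=UZ$, this is equivalent to
\begin{equation}\label{good}
\theta|U|_i+|Z|_i\ge\beta.
\end{equation}
In particular, by (\ref{cd}), the pair is good whenever $Z$ has at least two letters.

Let $i\in\{0,1\}$. The factors $\lc_1\ld_1$ and $\ld_1\lc_1$ begin in $\W_i$ exactly at the images of the cuts of $\W_{i+1}$. Suppose that $U$ contains one of them. Then our pair comes from a pair $(\Pi',U')$ of $\W_{i+1}$ with the corresponding shift. Images of distinct letters under $\rho$ end with distinct letters, and to the right the agreement continues for exactly two letters. Thus $U$ is $\rho(U')$ followed by $\lc_1\ld_1$ or $\ld_1\lc_1$. By (\ref{scale}), one pair is good if and only if the other is.

Suppose instead that $U$ contains neither factor. The letter $\lc_2$ is always preceded by $\lc_1\ld_1$, and $\ld_2$ by $\ld_1\lc_1$. By maximality, $U$ is therefore empty, or $\lc_1$, or $\ld_1$. In each case the left side of (\ref{good}) is at least $\theta c+d=\beta$, and the pair is good.

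It remains to consider a pair $(\Pi,U)$ of $\W_2$ which is not good. We claim that either $\W_2$ contains $\Pi\Pi$, or $\Pi=U\lc_2$. If not, then $\Pi=UZ$, where $Z$ is one of the letters $\lc_1$, $\ld_1$, $\ld_2$. The first two have length at least $\beta$, so $Z=\ld_2$. Since $\lc_2\ld_2\lc_2$ does not occur, either $U=\lc_1$ or $U$ has at least three letters. Thus $|U|_2\ge\min\{c,\beta+\theta c\}=c$, and (\ref{good}) holds, a contradiction.

So $\W_2$ contains $\Pi\Pi$ or $U\lc_2U$. Erasing the letters $\lc_2$ gives a square in $\V$, whose period is $jL$ for some $j\ge2$. Our shift then carries the start of a block of $\chi$ to the start of the block $j$ places later. Hence $k=jL'$.
\end{proof}

\begin{proof}[Proof of the bottleneck lemma in case (ii)]
Here $1/3<\beta<1/2$. Put $\ell=\beta/(1-\beta)$, so that $1-\ell=(\alpha-2)\ell$. We measure words in a unit of $n$ letters, chosen so that the lengths below correspond to multiples of $R$ letters. Take words $v$ and $t$ with $|v|=\beta(1-\ell)$ and $|t|=2\ell-1$, such that no letter occurs twice in $vt$. Let $\Sigma$ be the set of their letters, and let $z$ be the prefix of $vvv$ of length $1-\ell=\alpha|v|$. Define
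$$\xi(0)=\lb_1,\qquad\xi(\pp)=\lb_1\lb_2,\qquad\xi(\mm)=\lb_1\lb_2\lb_2,\qquad\eta(\lb_1)=zt,\qquad\eta(\lb_2)=ztv.$$
Put $\V=\chi(\uu)$, $\W=\xi(\V)$ and $\Phi(\uu)=\eta(\W)$. The properties of the images of letters, and property 2, hold as before.

The words $\eta(\lb_1)$ and $\eta(\lb_2)$ have lengths $\ell$ and $2\beta$. The image of every cut of $\W$ is followed by $ztz$, which has length $1$. Counting as in case (i), there are at most $(\ell+2\beta)n=\kappa n$ factors with $n+1$ letters.

A repetition involving only letters of $v$ has $m\le\alpha k$, as in case (i). Any other maximal repetition comes from a pair $(\Pi,U)$ of $\W$, and has length $1+|\eta(U)|$ and shift $|\eta(\Pi)|$. If $U$ is a proper prefix of $\Pi\Pi$, then
$$1+|\eta(U)|\le1-\ell+2|\eta(\Pi)|=(\alpha-2)\ell+2|\eta(\Pi)|\le\alpha|\eta(\Pi)|.$$
Otherwise $\W$ contains $\Pi\Pi\Pi$. Since $\lb_2\lb_2\lb_2$ does not occur, $\W$ contains $\Pi'\Pi'\lb_1$ for some conjugate $\Pi'$ of $\Pi$ beginning with $\lb_1$. Then $\Pi'\Pi'$ is the image of a square in $\V$, and $k=jL'$ with $j\ge2$ as before.
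\end{proof}

\begin{proof}[Proof of Lemma~\ref{examples}]
Choose $R\ge2$ with $(\alpha'-\alpha)R\ge3$, and apply the bottleneck lemma. Iterate $\Phi$ on any reduced word. The iterates are reduced by property 2. They converge, because the images of the letters share their first and last letters. The limit is a reduced word $\w$ with $\Phi(\w)=\w$.

We claim that every repetition of $\w$ with $m\ge1$ satisfies
\begin{equation}\label{claim}
m+3\le\alpha'k.
\end{equation}
We use induction on $k$. If $m\le\alpha k$, then (\ref{claim}) holds because $k\ge R$. Otherwise $k=jL'$ with $j\ge2$, and $m>2L'$. The repeated word then covers $m_0\ge1$ whole blocks of $\Phi$, where $m\le(m_0+2)L'$. These blocks come from a repetition of $\w$ with length $m_0$ and shift $j<k$. By induction,
$$m+3\le(m_0+3)L'\le\alpha'jL'=\alpha'k.$$

Now consider the ternary word $\chi(\w)$, and suppose that it has a repetition with $m>\alpha'k$. This gives a square of period $k$, so that $k=jL$ with $j\ge2$. As above, there is a repetition of $\w$ with length $m_0\ge1$ and shift $j$, where $m\le(m_0+2)L$. By (\ref{claim}) we get $m\le\alpha'k$, a contradiction. Thus $\chi(\w)$ has critical exponent at most $1+\alpha'$.

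Finally, $\chi(\w)$ is the image of $\w$ under $\chi\circ\Phi^i$, which is uniform of length $\Lambda=L(L')^i$. A factor of $\chi(\w)$ of length $n\Lambda+1$ is determined by a factor of $\w$ of length $n+1$ and one of $\Lambda$ starting places. Hence there are at most $\kappa n\Lambda$ such factors, for every $i$. The right half of $\chi(\w)$ is the required word.
\end{proof}

\section{Open problems}

Our method needs a Rauzy graph with at most two branching vertices, and so it stops at slope $3$.

\begin{problem}
For $1<e<2$, find the infimum of the slopes of the words with critical exponent at most $e$.
\end{problem}

The words of Lemma~\ref{examples} are only shown to have low complexity at a sparse set of lengths. A stronger hypothesis might therefore allow a larger constant.

\begin{problem}
Find the supremum of the numbers $\kappa$ such that $\limsup p(n)/n\le\kappa$ implies $E^*(\w)\ge\mu$. By the main theorem, it is at least $4-\lambda$.
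\end{problem}

\begin{problem}
For $k\ge4$, find the least critical exponent of a word with factor complexity $(k-1)n+1$.
\end{problem}

\end{document}
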